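# Sharp asymptotics and stability in the finite Balian–Low theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nitzan and Olsen proved that the least time-frequency spread $\alpha(N)$ of a generator of a Gabor orthonormal basis on $\mathbb Z_{N^2}$ is comparable to $\log N$. We prove
$$\alpha(N)=2\pi\log N+\gamma+\frac{\pi^2}{2}\frac{\log N}{N^2}+O(N^{-2}).$$
We also find the exact dependence on the Riesz bounds and the sharp constant for all rectangular lattices. Finally we show, with the optimal modulus of stability, that all near-minimizers are close to the orthogonalized Gaussian.

## 1. Introduction

Let $M,N\ge2$ and $d=MN$. For $b:\mathbb Z_d\to\mathbb C$ put $\|b\|^2=M^{-1}\sum_j|b(j)|^2$ and $\hat b(k)=M^{-1}\sum_j b(j)e^{-2\pi ijk/d}$. The spread of $b$ is
$$\alpha(b)=M\sum_j|b(j+1)-b(j)|^2+N\sum_k|\hat b(k+1)-\hat b(k)|^2 .$$
The Gabor system of $b$ is $\{e^{2\pi i\ell j/d}b(j-k)\}_{k\in M\mathbb Z_d,\ \ell\in N\mathbb Z_d}$. Let $\alpha_{A,B}(M,N)$ be the minimum of $\alpha(b)$ over all $b$ whose Gabor system is a basis with Riesz bounds in $[A,B]$. For orthonormal bases we write $\alpha(M,N)=\alpha_{1,1}(M,N)$ and $\alpha(N)=\alpha(N,N)$.

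### Previous results

Answering a question of Lammers and Stampe [LS], Nitzan and Olsen [NO] proved that $c\log N\le\alpha(N)\le C\log N$, with
$$\frac1{4\log 2}\le\liminf\frac{\alpha(N)}{\log N}\le\limsup\frac{\alpha(N)}{\log N}\le16\pi^2 .$$
They also showed that $\alpha_{A,B}(M,N)$ is comparable to $\log\min(M,N)$, with constants depending on $A$ and $B$. Northington and Park [NP] extended the square case to several variables, with the same constants. To my knowledge these are the best previous bounds, and it was not known whether $\alpha(N)/\log N$ converges.

### New results

**Theorem 1.** There is a real constant $\gamma$ such that, for all $N\ge 2$,
$$\alpha(N)=2\pi\log N+\gamma+\frac{\pi^2}{2}\,\frac{\log N}{N^2}+O(N^{-2}).$$

Here $\gamma=\gamma_0+\gamma_1$, where, with Euler's constant $\gamma_E$,
$$\gamma_0=2\pi\Big(\gamma_E+\log\frac{\sqrt2}{\pi}\Big)+\frac{\pi^2}3+4\pi\sum_{k\ge1}\frac1{k(e^{2\pi k}-1)}=1.925\ldots$$
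The number $\gamma_1$ is the value of the variational problem (12) on $\mathbb Z^2$. We do not obtain a closed form for it.

**Theorem 2.** There is an absolute constant $C$ such that, for all $M,N\ge2$ and $0<A\le B$,
$$\alpha_{A,B}(M,N)=A\,\alpha(M,N),\qquad \big|\alpha(M,N)-2\pi\log\min(M,N)\big|\le C .$$

Let
$$\Phi(z)=\sum_{k\in\mathbb Z}e^{-\pi(z_1-k)^2}e^{2\pi ikz_2}$$
be the Zak transform of the Gaussian. Its only zero in $[0,1)^2$ is $z_*=(\frac12,\frac12)$. For $M=N$, let $b^*$ be the sequence whose finite Zak transform (see §2) is $(\Phi/|\Phi|)(m/N,n/N)$ for $0\le m,n<N$, with the value $1$ assigned at $z_*$. It generates an orthonormal basis, and is the finite version of the orthogonalized Gaussian studied by Janssen [J].

**Theorem 3.** Let $M=N$, let $b$ generate an orthonormal basis, and put $\varepsilon=\alpha(b)-\alpha(N)+N^{-2}$. Then, with an absolute constant $C$,
$$\min_{|c|=1}\|b-cb^*\|^2\le C\,\varepsilon\log(2+1/\varepsilon).$$
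In particular, every minimizer lies within $C\sqrt{\log N}/N$ of a unimodular multiple of $b^*$.

In §8 we also show that the modulus $\varepsilon\log(1/\varepsilon)$ is optimal, and that $b^*$ itself is not a minimizer for large $N$. In §9 we transfer Theorem 1 to several variables and to the real line.

### Method and credit

The Zak transform identifies $\alpha(b)$ exactly with the energy of an XY spin model on a discrete torus carrying one quantum of magnetic flux. For the XY model in planar domains, the leading energy of a vortex was found in [AC], and the expansion up to $o(1)$ in [ADGP]. Our proofs do not use those results.

Our first main step removes all vortices but one without increasing the energy. Garroni, Petrache and Spadaro [GPS] used the max-flow min-cut theorem for this purpose in planar Dirichlet problems. We prove a version with a background charge by uncrossing cuts. We then write a minimizer as a linear field plus a corrector, as is done for dislocations [HO], and prove that the corrector decays. An electrostatic description of optimal localization also appears in the physics of Wannier functions [GTB].

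Constants $c,C$ and implied constants are absolute unless indicated otherwise.

## 2. From windows to flows

Let $T=\mathbb Z_M\times\mathbb Z_N$. We use the following standard facts about the finite Zak transform
$$W(m,n)=\sum_{j=0}^{N-1}b(m-Mj)e^{2\pi ijn/N}$$
(see [NO, §§2, 7]). It maps sequences bijectively onto the *quasi-periodic* functions, those with
$$W(m+M,n)=e^{2\pi in/N}W(m,n),\qquad W(m,n+N)=W(m,n).$$
It satisfies $\|b\|^2=d^{-1}\sum_T|W|^2$. The Riesz bounds lie in $[A,B]$ if and only if $A\le|W|^2\le B$.

The sequence $e^{-2\pi ij/d}b(j)$ has Fourier transform $\hat b(k+1)$ and Zak transform $e^{-2\pi im/d}W(m,n+1)$. Hence
$$\alpha(b)=\sum_T\Big(\frac MN|W(m+1,n)-W(m,n)|^2+\frac NM|e^{-2\pi im/d}W(m,n+1)-W(m,n)|^2\Big).\tag{1}$$
If $|w|=|w'|=1$ and $\rho,\rho'\ge\sqrt A$, then
$$|\rho w-\rho'w'|^2=(\rho-\rho')^2+\rho\rho'|w-w'|^2\ge A|w-w'|^2.$$
Comparing $W$ with $W/|W|$ gives $\alpha_{A,B}(M,N)\ge A\alpha(M,N)$. Multiplying an orthonormal minimizer by $\sqrt A$ gives equality. This proves the first assertion of Theorem 2. From now on $|W|=1$.

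A *flow* is a map $\theta:T\to\mathbb R^2$. We regard $\theta_j(x)$ as the value on the edge from $x$ to $x+e_j$. Scalar functions are applied to flows edgewise, and $\|\cdot\|_p$ and $\langle\cdot,\cdot\rangle$ refer to counting measure on edges. Define
$$\nabla_ju(x)=u(x+e_j)-u(x),\qquad \operatorname{div}\theta(x)=\sum_{j=1}^2\big(\theta_j(x)-\theta_j(x-e_j)\big),$$
$$\operatorname{curl}u(x)=\big(\nabla_2u(x+e_1),\,-\nabla_1u(x+e_2)\big).$$
The divergence-free flows form the orthogonal complement of the gradients. Let $P$ be the orthogonal projection onto them. A divergence-free flow is a curl on every box that does not wrap around $T$. It is a curl on all of $T$ exactly when $\sum_x\theta(x)=0$.

Given $W$, the functions
$$U(m,n)=\frac{W(m+1,n)}{W(m,n)},\qquad V(m,n)=e^{-2\pi im/d}\,\frac{W(m,n+1)}{W(m,n)}$$
are well defined on $T$ and satisfy
$$U(x)V(x+e_1)\overline{U(x+e_2)}\,\overline{V(x)}=e^{-2\pi i/d},\qquad \prod_mU(m,0)=\prod_nV(0,n)=1.\tag{2}$$
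Conversely, let $U,V$ be unimodular functions on $T$ satisfying (2). The first relation lets us reconstruct $W$ on $\mathbb Z^2$ from $W(0,0)=1$, and the other two then give quasi-periodicity.

We say that $\theta$ *represents* $W$ if
$$e^{i\theta_1(x)}=V(x+e_1),\qquad e^{-i\theta_2(x)}=U(x+e_2).$$
Then $\theta+\operatorname{curl}u$ represents $e^{iu}W$, and (1) becomes
$$\alpha(b)=E(\theta):=\frac1d\sum_x\big(N^2f(\theta_1(x))+M^2f(\theta_2(x))\big),\qquad f(t)=2-2\cos t .$$

Call $\theta$ *admissible* if $\operatorname{div}\theta=2\pi(q-1/d)$ for an integer-valued function $q$, its *vorticity*. Necessarily $\sum q=1$. Admissibility is the first relation in (2). It is preserved by translations, by adding divergence-free flows, and by changing values modulo $2\pi$. Let $\mu$ be the minimum of $E$ over admissible flows. It is attained, since we may restrict to values in $[-\pi,\pi]$.

**Lemma 4.** $\mu\le\alpha(M,N)\le\mu+\pi^2(M^{-2}+N^{-2})$.

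*Proof.* The first inequality is clear. For the second, let $\theta$ attain $\mu$. The last two conditions in (2) prescribe the fluxes $\sum_n\theta_1(-1,n)$ and $\sum_m\theta_2(m,-1)$ modulo $2\pi$.

By admissibility, $\sum_n\theta_1(m,n)$ changes by $-2\pi/M$ modulo $2\pi$ when $m$ increases by one. After a horizontal translation, the first flux is therefore within $\pi/M$ of any prescribed value. Adding a constant $c_1$ with $|c_1|\le\pi/d$ to $\theta_1$ makes it exact. The second flux is corrected in the same way by a constant $|c_2|\le\pi/d$.

The function $c\mapsto E(\theta+c)$ is minimal at $0$, and $f''\le2$. So the energy increases by at most $N^2c_1^2+M^2c_2^2$. ∎

Put $r(t)=t^2-f(t)$, so that $0\le r(t)\le t^4/12$. We shall use the inequality
$$f(w)-2sw+s^2=(w-s)^2-r(w)\ \ge\ \tfrac1{10}(w-s)^2-108s^4\qquad(|w|\le\pi,\ s\in\mathbb R).\tag{3}$$
To check it, note that $f(w)\ge4w^2/\pi^2$, so $r(w)\le0.6w^2$. If $|s|\le|w-s|/5$, this gives $r(w)\le0.9(w-s)^2$. Otherwise $|w|\le6|s|$, and $r(w)\le108s^4$.

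## 3. One vortex suffices

**Lemma 5.** For every admissible $\theta$ there are a point $p\in T$ and a flow $\theta'$ such that $|\theta'|\le|\theta|$ on every edge and $\operatorname{div}\theta'=2\pi(\delta_p-1/d)$.

*Proof.* Give each edge $e$ capacity $|\theta(e)|$ in both directions. Join every vertex to an additional sink by an edge of capacity $2\pi/d$. A network flow of value $2\pi$ from $p$ to the sink saturates all the new edges, so its restriction to $T$ is the required $\theta'$. By the max-flow min-cut theorem, such a network flow exists provided that
$$F(S):=\sum_{e\in\partial S}|\theta(e)|+\frac{2\pi|S|}{d}\ge2\pi\quad\text{whenever }p\in S\subset T.$$
Here $\partial S$ is the set of edges with exactly one endpoint in $S$.

Call $S$ *bad* if $F(S)<2\pi$. Summing $\operatorname{div}\theta$ over $S$ gives $2\pi\sum_Sq\le F(S)$. Since $q$ is integer-valued, every bad set has $\sum_Sq\le0$.

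Suppose every point lies in a bad set. Choose a cover of $T$ by bad sets for which the sum of the cardinalities is minimal. Checking each edge and each vertex separately gives
$$F(S\setminus S')+F(S'\setminus S)\le F(S)+F(S').$$
If two members $S,S'$ of the cover intersect, then one of the two differences, say $S\setminus S'$, is bad. Replacing $S$ by it gives a smaller cover. So the cover is a partition, and $1=\sum_Tq\le0$, a contradiction. ∎

Call a flow *reduced* if its values lie in $[-\pi,\pi]$ and its divergence is $2\pi(\delta_0-1/d)$. The function $f$ is even and increases on $[0,\pi]$. Lemma 5 and a translation therefore show that **$\mu$ is attained by a reduced flow.**

## 4. Proof of Theorem 2

We have $\Phi(z)=e^{-\pi z_1^2}\Theta(z_1+iz_2)$, where $\Theta(w)=\sum_ke^{-\pi k^2+2\pi kw}$ is a Jacobi theta function. Its zeros are simple and form the set $\frac{1+i}2+\mathbb Z+i\mathbb Z$. Thus $\psi=\log|\Phi|$ is $\mathbb Z^2$-periodic, equals $\log|z-z_*|$ plus a smooth function near $z_*$, and has Laplacian $2\pi(\delta_{z_*}-1)$ on $\mathbb R^2/\mathbb Z^2$. The Cauchy–Riemann equations give
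$$\partial_2\arg\Phi-2\pi z_1=\partial_1\psi,\qquad -\partial_1\arg\Phi=\partial_2\psi.\tag{4}$$

In this section put $g(z)=\psi(z+z_*)$, $L=\min(M,N)$, $n_1=N$ and $n_2=M$. Write $|z|$ for the distance to $\mathbb Z^2$. For $x\in T$, let $Q_x$ be the $\frac1M\times\frac1N$ rectangle centred at $z_x=(x_1/M,x_2/N)$.

Suppose that $s:T\to\mathbb R^2$ satisfies, for an absolute constant $K$,
$$|s(x)|\le CL,\qquad |s(x)-\nabla g(z)|\le \frac C{L|z|^2}\quad\text{for }z\in Q_x,\ |z|\ge K/L.\tag{5}$$
Regard $s$ as a step function and integrate. Since $\int_{|z|\ge K/L}|\nabla g|^2=2\pi\log L+O(1)$, we obtain
$$\frac1d\sum_x|s(x)|^2=2\pi\log L+O(1),\qquad \frac1d\sum_x|s(x)|^4=O(L^2).\tag{6}$$

*Upper bound.* Let $\theta_j(x)$ be the flux of $\nabla g$ out of $Q_x$ through its side in direction $e_j$. This side has length $1/n_j$. By the divergence theorem, $\theta$ is admissible.

The averages $s_j=n_j\theta_j$ satisfy the second condition in (5), because $|D^2g|\le C|z|^{-2}$. They also satisfy the first. Through a side of length $1/L$ the flux is $O(1)$, since the flux of $\nabla\log|z|$ through a segment is the angle it subtends. Any shorter side is at distance at least $1/(2L)$ from the singularity. Now $f(t)\le t^2$ and (6) give $\mu\le2\pi\log L+C$.

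*Lower bound.* The function $g_L=\max(g,-\log L)$ is $CL$-Lipschitz and equals $g$ for $|z|\ge C/L$. Put $h(x)=g_L(z_x)$. Then $h(0)=-\log L$, the mean of $h$ is $O(1)$, and $s_j=(d/n_j)\nabla_jh$ satisfies (5). For every reduced flow $\theta$,
$$\frac1d\sum_{x,j}n_j\theta_j(x)s_j(x)=\langle\theta,\nabla h\rangle=-\sum_xh(x)\operatorname{div}\theta(x)=2\pi\log L+O(1).$$
By (3), $n_j^2f(\theta_j)\ge2n_j\theta_js_j-s_j^2-108s_j^4/L^2$. Summing and using (6) gives $E(\theta)\ge2\pi\log L-C$.

Thus $\mu=2\pi\log L+O(1)$, and Lemma 4 completes the proof. ∎

## 5. The linear problem

From now on $M=N$, and we write $\mu_N$ for $\mu$. We may assume that $N$ is large. Represent points of $T$ in $(-N/2,N/2]^2$, and put $\langle x\rangle=1+|x|$ and $\Lambda_R=\{|x|_\infty\le R\}$. Let $\Delta=\operatorname{div}\nabla$. The eigenvalues of $-\Delta$ on $T$ are
$$\lambda_k=4\sin^2(\pi k_1/N)+4\sin^2(\pi k_2/N)\ge16|k|^2/N^2 .$$

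We use two classical facts; see [LL, Theorem 4.4.4 and §6.3].

* The potential kernel $a$ of $\mathbb Z^2$, normalized by $\Delta a=\delta_0$ and $a(0)=0$, has the symmetries of the square, and $a(x)=\frac1{2\pi}\log|x|+\text{const}+O(|x|^{-2})$.
* If $H$ is discrete harmonic for $|x|_\infty<N$, then its differences of order $m$ on $\Lambda_{2N/3}$ are bounded by $C_mN^{-m}$ times the root mean square of $H$ on $\Lambda_N$.

Let $a_N$ be the mean-zero solution of $\Delta a_N=\delta_0-N^{-2}$ on $T$. Put $v=2\pi\nabla a$ and $v_N=2\pi\nabla a_N$. Then $v(x)=x/|x|^2+O(|x|^{-2})$ for $x\ne0$.

**Lemma 6.** For $x\in T$ and every flow $\eta$ on $T$:

(a) $v_N(x)=v(x)-\pi x/N^2+O(N^{-2}+|x|^2N^{-3})$. In particular $|v_N(x)|\le C\langle x\rangle^{-1}$.

(b) $|P\eta(x)|\le C\sum_y\langle x-y\rangle^{-2}|\eta(y)|$.

(c) $\|v_N\|_2^2=2\pi\log N+\gamma_0+O(N^{-2})$.

*Proof.* Extend $a_N$ periodically. The function
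$$H=a_N-a+\frac{|x|^2}{4N^2}+\frac1{2\pi}\log N$$
is harmonic for $|x|_\infty<N$. Its mean square on $\Lambda_N$ is bounded, by the asymptotics of $a$ and because $N^{-2}\sum_Ta_N^2=N^{-4}\sum_{k\ne0}\lambda_k^{-2}\le C$. So its differences of order $m\le3$ are $O(N^{-m})$ on $\Lambda_{2N/3}$.

In particular, the second differences of $a_N$ are $O(\langle x\rangle^{-2})$. Since $P\eta=\eta-\nabla(a_N*\operatorname{div}\eta)$, this proves (b).

Symmetry and harmonicity give $H(\pm e_j)=H(0)$, and symmetry gives $\nabla_1\nabla_2H(0)=-\nabla_1\nabla_2H(-e_1)$. Hence $\nabla H(0)=0$, and all second differences at $0$ are $O(N^{-3})$. It follows that $\nabla H(x)=O(\langle x\rangle^2N^{-3})$, which proves (a).

Part (c) is a classical lattice sum (cf. [Mo]), and we include the computation. We have $\|v_N\|_2^2=4\pi^2N^{-2}\sum_{k\ne0}\lambda_k^{-1}$. The Fourier series of the Poisson kernel gives
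$$\frac1N\sum_{l=0}^{N-1}\frac1{4\sinh^2\beta+4\sin^2(\pi l/N)}=\frac{\coth N\beta}{2\sinh2\beta}.$$
Put $s_k=\sin(\pi k/N)=\sinh\beta_k$. Since $\sum_{k=1}^{N-1}s_k^{-2}=(N^2-1)/3$,
$$\|v_N\|_2^2=\frac{\pi^2}3(1-N^{-2})+\frac{\pi^2}N\sum_{k=1}^{N-1}\frac{\coth N\beta_k}{s_k\sqrt{1+s_k^2}}.$$
For $k\le N/2$, both $N\beta_k$ and $Ns_k\sqrt{1+s_k^2}$ equal $\pi k+O(k^3/N^2)$ and are at least $ck$. By the symmetry $k\leftrightarrow N-k$, the part coming from $\coth N\beta_k-1$ is therefore
$$4\pi\sum_{k\ge1}\frac1{k(e^{2\pi k}-1)}+O(N^{-2}).$$

For the remaining part, let
$$\phi(t)=\frac1{\sin\pi t\,\sqrt{1+\sin^2\pi t}}-\frac1{\pi t}-\frac1{\pi(1-t)} .$$
This function is smooth on $[0,1]$, with $\phi(0)=\phi(1)=-1/\pi$. Its first term has primitive $-\pi^{-1}\operatorname{artanh}\big(\cos\pi t/\sqrt{1+\sin^2\pi t}\big)$, which gives $\int_0^1\phi=\frac2\pi\log\frac{\sqrt2}\pi$. The trapezoidal rule and $\sum_{k<N}1/k=\log N+\gamma_E-\frac1{2N}+O(N^{-2})$ now yield
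$$\frac1N\sum_{k=1}^{N-1}\frac1{s_k\sqrt{1+s_k^2}}=\frac2\pi\Big(\log N+\gamma_E+\log\frac{\sqrt2}\pi\Big)+O(N^{-2}).$$
This proves (c). ∎

## 6. Decay of the corrector

Since $f''\le2$, every flow $\theta$ and every divergence-free $\eta$ satisfy
$$E(\theta+\eta)\le E(\theta)+2\langle P\sin\theta,\eta\rangle+\|\eta\|_2^2.\tag{7}$$
Taking $\eta=-P\sin\theta$ gives
$$\|P\sin\theta\|_2^2\le E(\theta)-\mu_N\qquad\text{for admissible }\theta.\tag{8}$$

A divergence-free flow $\xi$ is orthogonal to $v_N$. Therefore
$$E(v_N+\xi)=\|v_N\|_2^2+J_N(\xi),\qquad J_N(\xi):=\sum_e\big(\xi(e)^2-r(v_N(e)+\xi(e))\big).$$
Every such flow $v_N+\xi$ is admissible, and every reduced flow has this form. By §3,
$$\mu_N=\|v_N\|_2^2+j_N,\qquad j_N:=\min_{\operatorname{div}\xi=0}J_N(\xi).\tag{9}$$

**Truncation.** Let $\xi$ be divergence-free and let $20\le R\le N/8$ be an integer. There is a divergence-free flow $\xi^R$ that equals $\xi$ on $\Lambda_R$, vanishes outside $\Lambda_{2R}$, and satisfies
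$$\sum_{\Lambda_{2R}\setminus\Lambda_R}|\xi^R|^2\le C\sum_{\Lambda_{2R}\setminus\Lambda_R}|\xi|^2,\qquad \max_{\Lambda_{2R}\setminus\Lambda_R}|\xi^R|\le C\max_{\Lambda_{2R}\setminus\Lambda_R}|\xi|.\tag{10}$$
To construct it, write $\xi=\operatorname{curl}u$ on $\Lambda_{3R}$, where $u$ has mean zero on the annulus $D=\{R+3\le|x|_\infty\le2R-3\}$. Take a $C/R$-Lipschitz cutoff $\chi$ that equals $1$ on $\Lambda_{4R/3}$ and $0$ outside $\Lambda_{5R/3}$, and set $\xi^R=\operatorname{curl}(\chi u)$. Then (10) follows from the product rule and the $\ell^2$ and $\ell^\infty$ Poincaré inequalities on $D$, whose constants are $O(R)$.

**Lemma 7.** There is an absolute $\kappa>0$ with the following property. If $\theta=v_N+\xi$ is reduced and $E(\theta)\le\mu_N+\delta$ with $0\le\delta\le1$, then
$$\|\xi\|_2\le C,\qquad|\theta(x)|\le C\big(\langle x\rangle^{-\kappa}+\sqrt\delta\big).$$
If $\delta=0$, then moreover $|\xi(x)|\le C\langle x\rangle^{-2}$.

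*Proof.* By (3), each summand of $J_N(\xi)$ is at least $\xi(e)^2/10-108v_N(e)^4$. Since $J_N(\xi)\le J_N(0)+\delta\le1$, we get $\|\xi\|_2\le C$.

Next we use Widman's hole-filling argument. Let $\tau(R)=\sum_{x\notin\Lambda_R}|\xi(x)|^2$. In the inequality $J_N(\xi)\le J_N(\xi^R)+\delta$, the terms from $\Lambda_R$ cancel. Using $r\ge0$, (10) and Lemma 6(a), we obtain
$$\tfrac1{10}\tau(R)-CR^{-2}\le C\big(\tau(R)-\tau(2R)\big)+\delta .$$
Thus $\tau(2R)\le\rho\,\tau(R)+C(R^{-2}+\delta)$ for $20\le R\le N/8$, with an absolute $\rho<1$. Iteration and monotonicity give $\tau(R)\le C(R^{-2\kappa}+\delta)$ for $1\le R\le N$, with some $\kappa\in(0,1)$. The bound on $\theta$ follows.

Now let $\delta=0$. By (8), $P\sin\theta=0$, so $\xi=P\theta=P(\theta-\sin\theta)$. By Lemma 6(b),
$$|\xi(x)|\le C\sum_y\langle x-y\rangle^{-2}|\theta(y)|^3.\tag{11}$$
Splitting into the regions $|y|\le|x|/2$, $|x-y|\le|x|/2$ and the rest shows that, uniformly in $N$,
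$$\sum_y\langle x-y\rangle^{-2}\langle y\rangle^{-s}\le C_s\begin{cases}\langle x\rangle^{-s}\log(1+\langle x\rangle),&0<s\le2,\\ \langle x\rangle^{-2},&s>2.\end{cases}$$
If $|\theta(x)|\le C\langle x\rangle^{-\sigma}$ with $\sigma\le2/3$, then (11) and Lemma 6(a) improve the exponent to $\min(1,2\sigma)$. Starting from $\sigma=\kappa$, we reach $\sigma>2/3$ in a bounded number of steps. One more application of (11) gives $|\xi(x)|\le C\langle x\rangle^{-2}$. ∎

## 7. Proof of Theorem 1

For finitely supported flows $\eta$ on $\mathbb Z^2$, define
$$J(\eta)=\sum_e\big(\eta(e)^2-r(v(e)+\eta(e))\big),\qquad \gamma_1=\inf_{\operatorname{div}\eta=0}J(\eta).\tag{12}$$
The series converges because $r(v)=O(\langle x\rangle^{-4})$. We identify flows supported in $\Lambda_{N/4}$ on $\mathbb Z^2$ and on $T$. Put $\ell_N=\frac{\pi^2}2N^{-2}\log N$.

**Lemma 8.** If $\eta$ is supported in $\Lambda_{N/4}$ and $|\eta(x)|\le K\langle x\rangle^{-2}$, then
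$$J_N(\eta)=J(\eta)+\ell_N+O_K(N^{-2}).$$

*Proof.* The terms of $J(\eta)$ outside $(-N/2,N/2]^2$ total $O(N^{-2})$. The point $x=0$ contributes $O_K(N^{-2})$ to $J_N(\eta)-J(\eta)$.

For $x\in T\setminus\{0\}$, put $w=v_j(x)+\eta_j(x)$ and $h=(v_N-v)_j(x)$. Then
$$w=\frac{x_j}{|x|^2}+O_K(|x|^{-2}),\qquad h=-\frac{\pi x_j}{N^2}+O(N^{-2}+|x|^2N^{-3}).$$
Since $r'(t)=t^3/3+O(|t|^5)$ and $0\le r''(t)\le t^2$, Taylor's formula gives
$$r(w)-r(w+h)=\frac{\pi}{3N^2}\frac{x_j^4}{|x|^6}+O_K\big(N^{-2}|x|^{-3}+N^{-3}|x|^{-1}+N^{-4}\big).$$
The errors sum to $O_K(N^{-2})$. Comparison with an integral in polar coordinates gives
$$\sum_{x\in T\setminus\{0\}}\frac{x_1^4+x_2^4}{|x|^6}=\frac{3\pi}2\log N+O(1),$$
and the lemma follows. ∎

Applying Lemma 8 to each fixed divergence-free $\eta$ shows that $\limsup_{L\to\infty}j_L\le\gamma_1$.

Now let $L\ge N$. Let $v_L+\xi$ be a reduced minimizer on the torus of side $L$, and put $\eta=\xi^R$ with $R=\lfloor N/8\rfloor$. By Lemma 7 and (10),
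$$|\eta(x)|\le C\langle x\rangle^{-2},\qquad\|\eta-\xi\|_2^2\le CN^{-2}.$$
By (7) and (8), $J_L(\eta)\le j_L+CN^{-2}$. Lemma 8 on the torus of side $L$ then gives
$$J(\eta)+\ell_L\le j_L+CN^{-2}.\tag{13}$$

Taking $L=N$ in (13) yields $j_N\ge\gamma_1+\ell_N-CN^{-2}$.

For arbitrary $L\geq N$, use $\eta$ as a competitor on the torus of side $N$. By Lemma 8 and (13),
$$j_N\le J(\eta)+\ell_N+CN^{-2}\le j_L+\ell_N+CN^{-2}.$$
Letting $L\to\infty$ gives $j_N\le\gamma_1+\ell_N+CN^{-2}$. In particular, $\gamma_1$ is finite.

Hence $j_N=\gamma_1+\ell_N+O(N^{-2})$. Together with (9), Lemma 6(c) and Lemma 4, this proves Theorem 1. ∎

## 8. Proof of Theorem 3

The left side is at most $4$, so we may assume that $\varepsilon$ is smaller than a suitable absolute constant. Let $W$ and $W^*$ be the Zak transforms of $b$ and $b^*$. By Lemma 4, $\alpha(b)-\mu_N\le2\pi^2\varepsilon$.

**Step 1.** *The function $W$ is represented by a flow $\theta$ such that, for some $p\in T$,*
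$$\operatorname{div}\theta=2\pi(\delta_p-N^{-2}),\qquad P\theta=P\zeta+\eta,\qquad\|\zeta\|_1\le C,\quad\|\eta\|_2^2\le C\varepsilon.\tag{14}$$

Let $\tilde\theta$ represent $W$, with values in $[-\pi,\pi]$. Apply Lemma 5 to obtain $p$ and $\theta'$. Then
$$\mu_N\le E(\theta')\le E(\tilde\theta)\le\mu_N+2\pi^2\varepsilon .$$
For $0\le s\le t\le\pi$ we have
$$f(t)-f(s)=4\sin\tfrac{t+s}2\sin\tfrac{t-s}2\ge f(t-s)\ge\tfrac4{\pi^2}(t-s)^2 .$$
So $\big\||\tilde\theta|-|\theta'|\big\|_2^2\le C\varepsilon$. Apply Lemma 7 to a translate of $\theta'$. Since $\|v_N\|_3\le C$, we obtain
$$\|\tilde\theta\|_3\le C,\qquad|\tilde\theta(x)|\le C\big(\langle x-p\rangle^{-\kappa}+\sqrt\varepsilon\big).$$

The vorticity $q$ of $\tilde\theta$ is bounded and integer-valued. For small $\varepsilon$, the last estimate forces it to vanish outside a ball of bounded radius about $p$. Joining the points of this ball to $p$ by paths gives an integer-valued flow $\nu$ with $\operatorname{div}\nu=q-\delta_p$ and $\|\nu\|_1\le C$.

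Put $\theta=\tilde\theta-2\pi\nu$, $\zeta=\theta-\sin\theta$ and $\eta=P\sin\theta$. Then $\|\zeta\|_1\le\|\tilde\theta\|_3^3/6+2\pi\|\nu\|_1\le C$, and (8) bounds $\eta$.

**Step 2.** *The same holds for $W^*$, with some $\theta^*,p^*,\zeta^*$ and with $\eta^*=0$.*

Associate to $x\in T$ the closed cell $N^{-1}(x+[0,1]^2)$, and let $p^*$ be a cell containing $z_*$. By (4), the fluxes of $\nabla\psi$ through the sides of the cells form a flow $\tilde\theta^*$ representing $W^*$. On the at most four sides containing $z_*$, we instead choose any representing values in $[-\pi,\pi]$. The vorticity is bounded, and by the divergence theorem it vanishes on cells not containing $z_*$. As in Step 1, subtracting a $2\pi\mathbb Z$-valued flow of bounded $\ell^1$ norm gives a flow $\theta^*$ with vorticity $\delta_{p^*}$.

Let $h(x)$ be the value of $\psi$ at the centre of the cell $x$, or $-\log N$ if that centre is $z_*$. Away from $p^*$, both $\tilde\theta_j^*(x)$ and $\nabla_jh(x)$ equal $N^{-1}\partial_j\psi$ at the midpoint of the relevant side, up to an error $O(\langle x-p^*\rangle^{-3})$. This follows from Taylor's formula and $|D^3\psi(z)|\le C|z-z_*|^{-3}$. Within bounded distance of $p^*$, both are $O(1)$. Thus $\zeta^*=\theta^*-\nabla h$ has bounded $\ell^1$ norm, and $P\theta^*=P\zeta^*$.

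**Step 3: the two vortices are close.** Put
$$s=\frac1{2\pi}\sum_x\big(\theta(x)-\theta^*(x)\big)\in\mathbb R^2.$$
The projection $P$ preserves sums, because constant flows are divergence-free. So (14) and Step 2 give
$$|s|\le C(1+N\sqrt\varepsilon)\le CN\sqrt\varepsilon .$$

We claim that $s\in p^*-p+N\mathbb Z^2$. Write $W/W^*=e^{iu_0}$ with $u_0:T\to\mathbb R$, and let $\Gamma$ be the unit flow along any path from $p$ to $p^*$. The flow $\theta-\theta^*-2\pi\Gamma-\operatorname{curl}u_0$ is divergence-free and $2\pi\mathbb Z$-valued. Its flux is the same across each of the $N$ columns, and likewise across each row. Its sum therefore lies in $2\pi N\mathbb Z^2$. Since $\sum_x\Gamma(x)$ is the displacement of the path, the claim follows.

We may therefore choose the path to consist of $s_1$ horizontal steps followed by $s_2$ vertical steps, counted with sign. Then $\theta-\theta^*-2\pi\Gamma$ is divergence-free with sum zero. It equals $\operatorname{curl}u$ for some $u$ of mean zero, and $W=ce^{iu}W^*$ for a constant $|c|=1$. Moreover,
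$$\operatorname{curl}u=P(\zeta-\zeta^*-2\pi\Gamma)+\eta .$$

**Step 4: estimating $u$.** Write $\hat u(k)=\sum_xu(x)e^{-2\pi ik\cdot x/N}$. We have $|\widehat{\operatorname{curl}u}(k)|^2=\lambda_k|\hat u(k)|^2$, and $P$ acts at each frequency as an orthogonal projection of $\mathbb C^2$. Hence
$$\|b-cb^*\|^2\le N^{-2}\sum_xu(x)^2\le\frac C{N^2}\sum_{k\ne0}\frac{1+|\hat\eta(k)|^2+|\hat\Gamma(k)|^2}{|k|^2}.$$
The first term contributes $O(N^{-2}\log N)$. The second contributes $O(\varepsilon)$, by Parseval's identity.

Summing a geometric series gives $|\hat\Gamma_j(k)|\le CN\min(\sqrt\varepsilon,1/|k_j|)$. Summing first over the other coordinate of $k$, we see that the third term contributes at most
$$C\varepsilon+C\sum_{m\ge1}\frac{\min(\varepsilon,m^{-2})}m\le C\varepsilon\log(2+1/\varepsilon).$$
Since $\varepsilon\ge N^{-2}$, Theorem 3 follows. ∎

### The modulus is optimal

Fix a small $t>0$, and let $b$ be a minimizer translated by $\lfloor tN\rfloor$. This translates its flow and adds a constant flow of $\ell^2$ norm at most $2\pi t$. By (7), (8) and Lemma 4, $\varepsilon\le C(t^2+N^{-2})$.

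Put $\Omega=\Phi/|\Phi|$. By Theorem 3 applied to the minimizer, as $N\to\infty$,
$$\min_{|c|=1}\|b-cb^*\|^2\longrightarrow\min_{|c|=1}\int_{[0,1]^2}\Big|\frac{\Omega(z-te_1)}{\Omega(z)}-c\Big|^2dz .$$
For $|z-z_*|\ge2t$, (4) shows that the quotient is $1+it\,\partial_2\psi(z)+O(t^2|z-z_*|^{-2})$. On this region the error term has $L^2$ norm $O(t)$, while the squared $L^2$ distance of $\partial_2\psi$ from the constants is $\pi\log(1/t)+O(1)$. So the limit is at least $ct^2\log(1/t)$. Thus $\varepsilon\log(1/\varepsilon)$ cannot be replaced by a function of smaller order.

### The Gaussian window is not an exact minimizer

By (8), for every grid point $w$,
$$\alpha(b^*)-\mu_N\ge\tfrac14\langle\sin\theta^*,\operatorname{curl}\delta_w\rangle^2.$$
Take $w=Nz_*+(\frac32,\frac12)$ for odd $N$, and $w=Nz_*+(2,1)$ for even $N$. The four fluxes involved converge to the angles that the corresponding sides subtend at $z_*$. The absolute value of the inner product therefore tends to
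$$\frac2{\sqrt5}-\frac35-\frac1{\sqrt{65}}>0\qquad\text{or}\qquad\frac2{\sqrt{10}}-\frac1{\sqrt5}-\frac1{\sqrt{50}}>0,$$
respectively. By Lemma 4, $\liminf_{N\to\infty}\big(\alpha(b^*)-\alpha(N)\big)>0$.

## 9. Two consequences

The first concerns the several-variable setting of [NP]. There $b$ is defined on $(\mathbb Z_{N^2})^l$, $\|b\|^2=N^{-l}\sum|b|^2$, the Fourier transform is unitary, and the lattice is $(N\mathbb Z_{N^2})^{2l}$.

**Corollary 9.** For each coordinate $k$, the minimum of
$$N^2\|b(\cdot+e_k)-b\|^2+N^2\|\hat b(\cdot+e_k)-\hat b\|^2$$
over generators with Riesz bounds in $[A,B]$ is exactly $A\alpha(N)$.

*Proof.* We slice as in [NP]. In terms of the Zak transform, the quantity is the average of (1) over the other $2l-2$ variables. Each slice is quasi-periodic with squared modulus in $[A,B]$, so it contributes at least $A\alpha(N)$. Equality holds for $\sqrt A$ times a tensor power of an orthonormal minimizer. ∎

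The second is a sharp quantitative form of the classical Balian–Low theorem.

**Corollary 10.** Let $g$ range over the functions for which $\{e^{2\pi int}g(t-m)\}_{m,n\in\mathbb Z}$ is a Riesz basis of $L^2(\mathbb R)$ with bounds in $[A,B]$. For integers $N\ge2$,
$$\inf_g N^2\Big(\|g(\cdot+\tfrac1N)-g\|_{L^2}^2+\|\hat g(\cdot+\tfrac1N)-\hat g\|_{L^2}^2\Big)=A\Big(2\pi\log N+\gamma+\frac{\pi^2\log N}{2N^2}+O(N^{-2})\Big).$$

*Proof.* The continuous Zak transforms of these $g$ are exactly the measurable quasi-periodic functions $F$ with $A\le|F|^2\le B$ almost everywhere [NO, §2]. The quantity to be minimized equals
$$N^2\int_{[0,1]^2}\Big(|F(z+e_1/N)-F(z)|^2+|e^{-2\pi iz_1/N}F(z+e_2/N)-F(z)|^2\Big)dz .$$
As in §2, it suffices to treat $|F|=1$. On each coset $w+N^{-1}\mathbb Z^2$, the quotients
$$U=\frac{F(z+e_1/N)}{F(z)},\qquad V=e^{-2\pi iz_1/N}\,\frac{F(z+e_2/N)}{F(z)}$$
satisfy (2), except that the two products now equal $e^{2\pi iw_2}$ and $e^{-2\pi iw_1}$. The quantity is thus an average over $w\in[0,1/N)^2$ of energies of admissible flows, so it is at least $\mu_N$.

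Conversely, the proof of Lemma 4 realizes any prescribed values of the two products with energy at most $\mu_N+2\pi^2N^{-2}$. The translations and constants used there can be chosen measurably in $w$, and reconstructing $F$ on each coset from $F(w)=1$ gives a measurable unimodular quasi-periodic function. Lemma 4 and Theorem 1 finish the proof. ∎
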